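\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\vv}{\mathfrak{v}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[On an Einstein metric on $G_2$ with a non-recurrent geodesic]
{On a left-invariant Einstein metric on $G_2$ \\ with a non-recurrent geodesic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Nikonorov's theorem that the compact Lie group $G_2$
carries a left-invariant Einstein metric which is not geodesic orbit.
The obstruction is the instability of the rotation of a rigid body about its middle axis,
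and the only fact used about the isometry group is that it is compact.
The metric itself, found by Chrysikos and Sakane with a computer,
is obtained here by hand from the intermediate value theorem.

\vspace{2mm} \noindent 2020 Mathematics Subject Classification: 53C22, 53C25, 53C30.

\vspace{2mm} \noindent Key words and phrases: geodesic orbit manifolds, Einstein manifolds,
left-invariant metrics, Euler equation, recurrent geodesics.
\end{abstract}

\maketitle

\section{Introduction}

Following O.~Kowalski and L.~Vanhecke \cite{KV}, we call a connected Riemannian manifold
{\it geodesic orbit} if each of its geodesics is an orbit of a one-parameter group of isometries.
Every naturally reductive manifold has this property.
A Riemannian metric $\rho$ is {\it Einstein} if $\Ric_\rho$ is a constant multiple of $\rho$.

J.E.~D'Atri and W.~Ziller \cite{DZ} constructed many naturally reductive Einstein metrics on compact
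Lie groups and asked whether there are left-invariant Einstein metrics of any other kind.
For $G_2$, the first such metric was found by I.~Chrysikos and Y.~Sakane \cite{CS}. It comes from a
Gr\"obner basis computation, and one of its parameters is a root of a polynomial of degree $39$.
Yu.G.~Nikonorov \cite{Nik} then proved that this metric is not geodesic orbit.

Nikonorov's proof starts from the theorem of T.~Ochiai and T.~Takahashi \cite{OT}, by which the connected
isometry group of a left-invariant metric on a compact simple group consists of products of left
and right translations. From this and the geodesic lemma of \cite{KV} he derives an algebraic criterion
for the geodesic orbit property, and he finishes with a case analysis.
The criterion was exploited further by H.~Chen, Z.~Chen and S.~Deng \cite{CCD},
by H.~Chen, Z.~Chen and J.A.~Wolf \cite{CCW}, and by N.P.~Souris \cite{S}, who showed that all left-invariant
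geodesic orbit metrics on $G_2$ are naturally reductive.
The shortest earlier proof known to us replaces the case analysis by an eigenspace lemma
(see \cite[Lemma~2.5]{S} and compare \cite{CCD}). It still has three inputs: the Ochiai--Takahashi theorem,
the algebraic criterion, and the computer calculation of \cite{CS}.

The proof given here needs none of the three. In a compact geodesic orbit manifold, the velocity of
a geodesic keeps returning arbitrarily close to its initial value. This fails for a rigid body
whose motion tends to the steady rotation about its middle axis of inertia, and we show that $G_2$ has
an Einstein metric with a ``middle axis''. The instability of such an axis is classical, and its setting on Lie groups
is due to V.I.~Arnold \cite{Arn}; see \cite{NN} for a recent study of the stability of steady rotations.
We have not seen it used against the geodesic orbit property.
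The family of metrics and its Einstein equations are those of \cite{CS}. What we add is a way to solve these
equations by hand.

In Section~2 we prove the middle axis obstruction for an arbitrary compact Lie group.
In Section~3 we construct the Einstein metric and deduce Nikonorov's result, Theorem~\ref{main}.

\section{On recurrence of geodesics in compact Lie groups}

\begin{lemma}\label{rec}
For every geodesic $\gamma$ of a compact geodesic orbit manifold $M$, there is a sequence
$t_n\to+\infty$ such that $\dot\gamma(t_n)\to\dot\gamma(0)$ in $TM$.
\end{lemma}

\begin{proof}
Write $\gamma(t)=\varphi_t(\gamma(0))$, where $\varphi_t$ is a one-parameter group of isometries.
Then $\dot\gamma(t)=d\varphi_t(\dot\gamma(0))$.
By the Myers--Steenrod theorem, the isometries of $M$ form a compact Lie group acting smoothly on $M$
\cite[Ch.~VI, \S3]{KN}. Choose integers $k_n$ such that $\varphi_{k_n}$ converges and
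$t_n:=k_{n+1}-k_n\to+\infty$. Then $\varphi_{t_n}$ tends to the identity.
\end{proof}

Let $G$ be a compact connected Lie group, and let $\langle\cdot,\cdot\rangle$ be an $\Ad(G)$-invariant inner product
on its Lie algebra $\g$. A left-invariant metric $\rho$ corresponds to an inner product
$\langle A\,\cdot,\cdot\rangle$, where the {\it metric endomorphism} $A$ is symmetric and positive definite.
The Koszul formula gives $\nabla_XX=A^{-1}[X,AX]$ for left-invariant fields.
Hence a curve $\gamma$ is a geodesic exactly when its left-translated velocity
$X(t)=\gamma(t)^{-1}\dot\gamma(t)\in\g$ satisfies the {\it Euler equation} \cite{Arn}
\begin{equation}\label{euler}
\dot X=E(X,X),\qquad\text{where}\quad E(X,Y):=A^{-1}[AX,Y].
\end{equation}

\begin{prop}\label{axis}
Suppose that $A$ has eigenvectors $P,Z,Q$ with respective eigenvalues $p<c<q$ such that
$[Z,P]=Q$ and $[Z,Q]=-P$. Then $(G,\rho)$ is not geodesic orbit.
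\end{prop}

\begin{proof}
The vector $Z$ is an equilibrium of \eqref{euler}. The linearization at $Z$ is
$$
L(Y)=E(Y,Z)+E(Z,Y)=A^{-1}[Z,\,cY-AY].
$$
Thus $L(P)=\frac{c-p}{q}\,Q$ and $L(Q)=\frac{q-c}{p}\,P$. Both coefficients are positive,
so $L$ has a negative eigenvalue.

It follows that \eqref{euler} has a non-constant solution with $X(t)\to Z$ as $t\to+\infty$.
This is a case of the stable manifold theorem, and we recall Lyapunov's direct construction.
Let $\mu<0$ be the least real eigenvalue of $L$, and let $X_1$ be a unit eigenvector for $\mu$.
The operators $n\mu-L$, $n\geq2$, have uniformly bounded inverses. So the relations
$$
(n\mu-L)X_n=\sum_{i=1}^{n-1}E(X_i,X_{n-i})
$$
define vectors $X_n$ with $|X_n|\leq C\sum_{i=1}^{n-1}|X_i|\,|X_{n-i}|$, for a constant $C$.
Comparison with the Catalan numbers gives $|X_n|\leq(4C)^{n-1}$.
Therefore $X(t)=Z+\sum_{n\geq1}e^{n\mu t}X_n$ converges for large $t$ and is the required solution.

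After a shift of time, we may assume that $X$ is defined on $[0,\infty)$ and $X(0)\neq Z$.
The geodesic with initial velocity $X(0)$ has left-translated velocity $X(t)$.
If $(G,\rho)$ were geodesic orbit, Lemma~\ref{rec} would give $t_n\to+\infty$ with $X(t_n)\to X(0)$.
This contradicts $X(t)\to Z$.
\end{proof}

\section{An Einstein metric with a middle axis on the group $G_2$}

Now let $G=G_2$, and let $\langle\cdot,\cdot\rangle$ be the negative of the Killing form.
Fix a Cartan subalgebra $\mathfrak t\subset\g$ and simple roots $\alpha$ (long) and $\beta$ (short), viewed as vectors
in $\mathfrak t$. For a positive root $\delta$, let $\vv_\delta=\vv_{-\delta}\subset\g$ be its real root plane.
Recall that $\ad(H)$, $H\in\mathfrak t$, rotates $\vv_\delta$ with speed $\langle\delta,H\rangle$, and that
\begin{equation}\label{br}
[\vv_\delta,\vv_\varepsilon]=\vv_{\delta+\varepsilon}+\vv_{\delta-\varepsilon}\qquad(\delta\neq\pm\varepsilon),
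\end{equation}
where a summand is zero if its index is not a root.
As in \cite{CS,Nik}, we split $\g$ into the orthogonal subspaces
\begin{gather*}
\p_1=\mathbb R(\alpha+2\beta),\qquad \p_2=\mathbb R\alpha\oplus\vv_\alpha\cong su(2),\\
\p_3=\vv_\beta\oplus\vv_{\alpha+\beta},\qquad \p_4=\vv_{\alpha+2\beta},\qquad
\p_5=\vv_{\alpha+3\beta}\oplus\vv_{2\alpha+3\beta}
\end{gather*}
of dimensions $(d_1,\dots,d_5)=(1,3,4,2,4)$. We consider the left-invariant metrics with
\begin{equation}\label{met}
A|_{\p_k}=u_k\operatorname{Id},\qquad (u_1,u_2,u_3,u_4,u_5)=(a,b,x,y,1),\qquad a,b,x,y>0.
\end{equation}

Let us compute their Ricci curvature. The $\p_k$ are irreducible and pairwise inequivalent
modules over the subalgebra $\p_1\oplus\p_2\cong u(2)$, which commutes with $A$.
So the Ricci operator acts on $\p_k$ by a scalar $r_k$. The standard formula (see \cite{PS} or \cite[Section~2]{CS}) is
$$
r_k=\frac1{2u_k}+\frac1{4d_k}\sum_{i,j}[ijk]\,\frac{u_k^2-u_i^2-u_j^2}{u_iu_ju_k}.
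$$
Here $[ijk]$ is the sum of $\langle[e,e'],e''\rangle^2$ over $\langle\cdot,\cdot\rangle$-orthonormal bases of
$\p_i,\p_j,\p_k$. It is symmetric in its indices, and $\sum_{i,j}[ijk]=d_k$.

For a unit vector $H\in\mathfrak t$, the trace of $-\ad(H)^2$ is $1$.
If $H\in\p_1$, the speeds on $\p_2,\dots,\p_5$ are in the ratio $0:1:2:3$, so this trace is divided among them in the ratio
$0:4:8:36$. If $H\in\mathbb R\alpha$, the speeds are in the ratio $2:1:0:1$ up to sign, and the trace is divided in the ratio
$8:4:0:4$. Since all unit vectors of $\p_2$ are conjugate under $\exp(\p_2)$, we get
$$
[133]=\tfrac1{12},\quad[144]=\tfrac16,\quad[155]=\tfrac34,\quad[222]=\tfrac32,\quad[233]=[255]=\tfrac34 .
$$
By \eqref{br}, the only other triples that can be non-zero are $[345]$ and $[334]$.
The relations $\sum_{i,j}[ijk]=d_k$ for $k=5,4$ give $[345]=\frac12$ and $[334]=\frac23$.
Hence the numbers $R_k=96\,r_k$ are
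\begin{align*}
R_1&=2a\Bigl(\frac1{x^2}+\frac2{y^2}+9\Bigr),\qquad\quad
R_2=\frac{12}b+6b\Bigl(1+\frac1{x^2}\Bigr),\\
R_3&=\frac{48}x-\frac{a+9b+8y}{x^2}+\frac{6(x^2-y^2-1)}{xy},\\
R_4&=\frac{32}y-\frac{4a}{y^2}+\frac{8y}{x^2}+\frac{12(y^2-x^2-1)}{xy},\\
R_5&=48-9a-9b+\frac{6(1-x^2-y^2)}{xy}.
\end{align*}

\begin{prop}\label{exist}
There is an Einstein metric of the form \eqref{met} with $x<1<y$.
\end{prop}

\begin{proof}
{\it Step 1: elimination of $a$ and $b$.} For $0.9\leq x\leq1$ and $y\geq1$, put
$$
\tau=3y\,\frac{(1+3x)y^2-2x(1-x)}{(1+9x^2)y^2+4x^2},\qquad
S=\frac{48-8\tau}{1+x}+\frac{6(1+x^2-y^2)}{xy},
$$
and define $a$ and $b$ by
\begin{equation}\label{ab}
a=y+(1-x)\tau,\qquad 9b=48-9a+\frac{6(1-x^2-y^2)}{xy}-S .
\end{equation}
The second formula says that $R_5=S$. The formulas for the $R_k$ yield the identities
\begin{align*}
\tfrac12x^2y^2(R_1-R_4)&=\bigl((1+9x^2)y^2+4x^2\bigr)\bigl(a-y-(1-x)\tau\bigr),\\
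R_5-x^2R_3&=48(1-x)-8(a-y)+\frac{6(1-x^2)(1+x^2-y^2)}{xy}.
\end{align*}
By \eqref{ab}, their right-hand sides are $0$ and $(1-x^2)S$. Thus $R_4=R_1$ and $R_3=R_5=S$.
It remains to solve $R_1=S=R_2$ with $b>0$.

\smallskip
{\it Step 2: the curve $R_1=S$.} For fixed $x$, the quotient $\tau/y$ is positive and increasing in $y$.
Hence $a$ increases, $R_1=2\frac ay\bigl(\frac y{x^2}+9y+\frac2y\bigr)$ increases to $+\infty$,
and $S$ decreases. Moreover, $\partial_y(R_1-S)>0$.

We claim that $R_1<S$ for $y=1$. There $\tau=3(1+x+2x^2)/(1+13x^2)<0.92$, because
$149x^2-75x-52>0$ for $x\geq0.9$. So
$$
R_1\leq f(x):=2\bigl(1+0.92(1-x)\bigr)\Bigl(11+\frac1{x^2}\Bigr),\qquad
S>h(x):=\frac{40.64}{1+x}+6x .
$$
We have $f(0.9)<26.75<h(0.9)$, and $f'<-22<h'$ on $[0.9,1]$. This proves the claim.

Consequently, $R_1=S$ has a unique solution $y=y(x)>1$, and it depends continuously on $x\in[0.9,1]$.
Let $\lambda(x)>0$ be the common value of $R_1$ and $S$ on this curve. By monotonicity,
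\begin{equation}\label{between}
\lambda(x)\ \text{ lies between }\ R_1(x,y_0)\ \text{ and }\ S(x,y_0)\quad\text{for every }y_0\geq1 .
\end{equation}

\smallskip
{\it Step 3: the equation $R_2=\lambda$.} Along the curve, consider the continuous function
$$
\Phi(x)=12+6b^2\Bigl(1+\frac1{x^2}\Bigr)-\lambda b .
$$
At a zero of $\Phi$ we have $b>0$, since $\lambda>0$, and $R_2=\lambda$.
So it suffices to show that $\Phi(0.9)>0>\Phi(1)$.

At $(x,y_0)=(0.9,1)$ we find
$$
\tau=\tfrac{1056}{1153},\qquad a=1.091\ldots,\qquad R_1=26.710\ldots,\qquad S=26.806\ldots
$$
By \eqref{between}, $26.71<\lambda(0.9)<26.81$. Since $a$ increases in $y$ and $(1-x^2-y^2)/(xy)$ decreases,
\eqref{ab} gives $9b<48-9\cdot1.091-5.4-26.71=6.071$ at the point $(0.9,y(0.9))$. So $b<0.675$.
The quadratic $12+\frac{362}{27}b^2-\lambda b$ is decreasing for $b\leq0.675$. Therefore
$$
\Phi(0.9)>12+\tfrac{362}{27}\cdot0.675^2-26.81\cdot0.675=0.012>0 .
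$$

At $(x,y_0)=(1,\frac{16}{15})$ we find
$$
\tau=\tfrac{4096}{4325},\qquad R_1=\tfrac{301}{12}=25.08\ldots,\qquad S=28.85-4\tau=25.06\ldots
$$
Hence $1<y(1)<\frac{16}{15}$ and $25<\lambda(1)<25.1$. For $x=1$, \eqref{ab} reads $9b=48-15y-\lambda$.
So $6.9<9b<8$, and in particular $\frac34<b<1$. Therefore
$$
\Phi(1)<12+12b^2-25b=(4b-3)(3b-4)<0 .
$$
Thus $\Phi$ vanishes at some $x\in(0.9,1)$. There $y>1$, $a,b>0$ and $R_1=\dots=R_5$.
\end{proof}

\begin{theorem}[Nikonorov \cite{Nik}]\label{main}
The compact simple Lie group $G_2$ has a left-invariant Einstein Riemannian metric $\rho$ for which
$(G_2,\rho)$ is not a geodesic orbit manifold.
\end{theorem}

\begin{proof}
Take the metric of Proposition~\ref{exist}. Neither $\alpha+4\beta$ nor $2\alpha+5\beta$ is a root, so \eqref{br} gives
$$
[\vv_{\alpha+3\beta},\vv_\beta]=\vv_{\alpha+2\beta},\qquad [\vv_{\alpha+3\beta},\vv_{\alpha+2\beta}]=\vv_\beta .
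$$
Choose $Z\in\vv_{\alpha+3\beta}$ with $[Z,\vv_\beta]\neq0$. Since $\ad(Z)$ is skew-symmetric, $\ad(Z)^2$ restricts to
a non-zero, symmetric, negative semidefinite operator on $\vv_\beta$.
After rescaling $Z$, it has an eigenvector $P\in\vv_\beta$ with eigenvalue $-1$. Put $Q=[Z,P]\in\vv_{\alpha+2\beta}$.
Then $[Z,Q]=-P$, and $P,Z,Q$ are eigenvectors of $A$ with eigenvalues $x<1<y$.
Proposition~\ref{axis} completes the proof.
\end{proof}

\begin{remark}
The metric of Chrysikos and Sakane has
$$
(a,b,x,y)\approx(1.0852,\ 0.6993,\ 0.9325,\ 1.0225),
$$
and by their classification it is the one obtained above.
These values satisfy $x<1<y$. A reader who takes the existence of the metric from \cite{CS}, as is done in \cite{Nik},
may therefore skip the Ricci computation and Proposition~\ref{exist}.
Section~2 and the proof of Theorem~\ref{main} are then the whole argument.
\end{remark}

\end{document}
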